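\documentclass[aps,pra,onecolumn,amsmath,amssymb,10pt]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}

\begin{document}

\title{Nonlinear saturation of parametrically driven capillary waves between two immiscible Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear stage of the parametric resonance at the interface between two immiscible Bose-Einstein condensates driven by a weak oscillating force. For the full two-dimensional Gross-Pitaevskii equations in a box, we prove that the resonance saturates at an amplitude proportional to the square root of the force. If the initial noise is small enough, this bound persists for a time equal to any prescribed power of the inverse force. It holds for any repulsion above the separation threshold and, outside a countable set of wavelengths, for thick as well as thin interfaces. We also obtain the shape of the first amplitude pulse and long-lived period-doubled oscillations. For long waves we calculate the nonlinear frequency shift, previously fitted to simulations, in closed form with a controlled error.
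\end{abstract}

\maketitle

\section{Introduction}

Immiscible Bose-Einstein condensates (BECs) make it possible to follow the hydrodynamics of an interface down to the scale of its internal structure. The Gross-Pitaevskii (GP) equations determine both the surface tension \cite{Barankov,Schaeybroeck} and the spectrum of capillary waves \cite{Mazets,Takahashi,Indekeu}. A magnetic field gradient acts on such an interface like gravity and may cause the Rayleigh-Taylor instability \cite{Sasaki,Kobyakov2011}. This instability has been observed in box-trapped sodium, in an experiment that also excited capillary waves by modulating the gradient \cite{Geng}.

The nonlinear outcome of the modulation was investigated by Kobyakov \emph{et al.} \cite{Kobyakov2012}. They found numerically that a weak parametric resonance saturates, and explained this by analogy with a single anharmonic oscillator \cite{LL}: a wave of amplitude $\zeta_0$ shifts its frequency by $-\kappa\zeta_0^2$ and falls out of resonance. The factor $\kappa$ was fitted to the simulations. Later studies of driven interfaces combined GP simulations with linear Floquet analysis of sharp-interface models \cite{Maity,Huang}. Reference \cite{Huang}, which treats a circular interface with a modulated scattering length, asks whether the nonlinear dynamics can sustain robust period-doubled oscillations. For uniform condensates and optical fibers, the nonlinear stage has been described by truncation to a few modes \cite{Conforti,Manna}.

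For ordinary fluids, weakly nonlinear standing waves and their parametric excitation are a classical subject \cite{Concus,Thorpe,Miles,Hill}. That theory does not settle the problem for BECs. The interface has a finite width, and it is coupled to infinitely many sound and spin modes. These modes contribute to $\kappa$, and they might gradually absorb the energy supplied by the force. To our knowledge, saturation has not been established from the GP equations, nor has $\kappa$ been derived from them.

In the present paper we do both. We prove a saturation law, with its numerical prefactor, for times far longer than the growth time of the instability, without truncating the modes or assuming a thin interface. We then evaluate its coefficients for long waves. The tools are a partial Birkhoff normal form in the energy space, cf.\ Ref.~\cite{Bambusi}, and Whitham's averaged action \cite{Whitham}. As in Ref.~\cite{He}, no condition is imposed on differences of the mode frequencies.

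\section{Model and saturation law for the parametric resonance}

We consider the symmetric mixture of Ref.~\cite{Kobyakov2012}, with atomic mass $m$ and couplings $g_{11}=g_{22}=g$, $g_{12}=(1+\gamma)g$, $\gamma>0$. Densities are measured in units of the bulk density $n_0$, lengths in $\hbar/\sqrt{2mgn_0}$, and time in $\hbar/gn_0$. The GP equations are
\begin{equation}
i\partial_t\psi_j=\left[-\nabla^2-1+|\psi_j|^2+(1+\gamma)|\psi_{3-j}|^2+(-1)^jb(t)y\right]\psi_j,\qquad j=1,2 .
\label{GP}
\end{equation}
The system has period $2\pi/k$ in $x$ and occupies $|y|<L$, with $\partial_y\psi_j=0$ at the ends. An integral without a differential denotes integration over $y$ and averaging over $x$. The energy is
\begin{equation}
E=\int\left[|\nabla\psi|^2+W(\psi)+b(t)y\left(|\psi_2|^2-|\psi_1|^2\right)\right],\qquad
W=\tfrac12\left(|\psi|^2-1\right)^2+\gamma|\psi_1|^2|\psi_2|^2 .
\end{equation}
We use the Sobolev norms $H^s$, with $H^0=L^2$ and with the boundary condition included in $H^2$. After reflection in $y$, Eq.~(\ref{GP}) is a defocusing cubic system on a torus with a Lipschitz potential. Such systems have unique global solutions in $H^1$, which obey the usual energy balance \cite{BGT}. The force is
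\begin{equation}
b(t)=b_cf(\varepsilon t)\cos\Omega t,\qquad \varepsilon=\sqrt{b_c},
\end{equation}
where $f$ is smooth, equal to 0 for negative argument and to 1 for argument above 1. The switching time $1/\varepsilon$ is short compared with the growth time, which is of order $1/b_c$.

The flat interface is a real stationary solution $U(y)=(U_1,U_2)$ with component 1 at $y<0$. It is constructed in Sec.~III\,A for large $L$. Real and imaginary perturbations of $U$ are governed by
\begin{equation}
\hat L_-=-\partial_y^2+\mathrm{diag}(V_1,V_2),\qquad
\hat L_+=\hat L_-+2\begin{pmatrix}U_1^2&(1+\gamma)U_1U_2\\(1+\gamma)U_1U_2&U_2^2\end{pmatrix},
\end{equation}
with $V_j=U_j^2+(1+\gamma)U_{3-j}^2-1$. The capillary wave is the mode of lowest frequency $\omega>0$ of
\begin{equation}
(\hat L_++k^2)\hat u=\omega\hat v,\qquad(\hat L_-+k^2)\hat v=\omega\hat u .
\label{BdG}
\end{equation}
It exists for $k>k_c$, where $k_c$ is exponentially small in $L$. We normalize it by $\hat u(0)=-U'(0)$ and introduce a complex two-component amplitude $A=(A_c,A_s)$ through
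\begin{equation}
\xi(x,t)=(A_c\cos kx+A_s\sin kx)\,e^{-i\Omega t/2}.
\end{equation}
To first order, the perturbation $\hat u\,\re\xi+i\hat v\,\im\xi$ displaces the line $|\psi_1|=|\psi_2|$ by $\re\xi$. We shall show that standing waves obey
\begin{equation}
i\dot A=-\delta A-\alpha\bar A-\kappa|A|^2A,\qquad \delta=\Omega/2-\omega,
\label{amp}
\end{equation}
which conserves
\begin{equation}
\mathcal K=\delta|A|^2+\alpha\,\re(A_c^2+A_s^2)+\tfrac12\kappa|A|^4 .
\end{equation}
The real coefficients $\alpha\propto b_c$ and $\kappa$ are given at any interface width by Eq.~(\ref{stat}) below.

\emph{Result 1.} Let $\gamma>0$ and $L\ge L_0(\gamma)$. For all $k>k_c$ outside a countable set, $\alpha$ and $\kappa$ are nonzero and the following holds. Fix $N\ge2$ and $C_0>0$. There is a family of states
\[
\Psi(A_0)=U+(\hat u\,\re A_0+i\hat v\,\im A_0)\cos kx+O(|A_0|^2),
\]
which represents a free standing wave together with its higher harmonics. Let $b_c$ be small enough, $|\delta|\le C_0b_c$ and $|A_0|\le C_0\varepsilon$. Let $\psi(0)$ be any state with the atom numbers of $U$ that lies within $b_c^{3N+1}$ of $\Psi(A_0)$ in $H^1$. Then, uniformly for $0\le t\le b_c^{-N}$,
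\begin{eqnarray}
\psi_j&=&e^{i\theta_j(t)}\left[U_j+\hat u_j\,\re\xi+i\hat v_j\,\im\xi\right]+O(b_c)\quad\mbox{in }H^1,
\label{R1a}\\
\mathcal K(A(t))&=&\mathcal K(A_0,0)+O(b_c^{5/2}).
\label{R1b}
\end{eqnarray}
For $t\ge1/\varepsilon$ the amplitude satisfies Eq.~(\ref{amp}) up to $O(b_c^{5/2})$.

This result has three consequences, for which we keep the ratio $\delta/|\alpha|$ fixed in $(-1,1)$.

(i) A flat interface with noise ($A_0=0$) satisfies, for all $t\le b_c^{-N}$,
\begin{equation}
|A(t)|^2\le A_{\max}^2+O(b_c^{3/2}),\qquad
A_{\max}^2=\frac{2\left(|\alpha|-\delta\,\sgn\kappa\right)}{|\kappa|}.
\label{Amax}
\end{equation}

(ii) The bound is attained. Suppose the $H^1$ norm of the noise exceeds some fixed power of $b_c$, and its projection on the growing solutions of the linearized Eq.~(\ref{amp}) is at least a fixed fraction of that norm. Then there is a time $t_0=O(b_c^{-1}\ln b_c^{-1})$ such that, for $|t-t_0|\le C_0/b_c$,
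\begin{equation}
|A|^2=\frac{2\lambda^2/|\kappa|}{|\alpha|\cosh2\lambda(t-t_0)+\delta\,\sgn\kappa}+o(b_c),\qquad\lambda=\sqrt{\alpha^2-\delta^2}.
\label{pulse}
\end{equation}

(iii) Equation (\ref{amp}) has a stationary solution with $|A|^2=A_{\max}^2/2$, a standing wave whose period is twice that of the force. A system prepared in this wave stays within $O(b_c^{3/4})$ of it for all $t\le b_c^{-N}$, up to the phases $\theta_j$ and a displacement along $x$.

For long waves the coefficients depend on the interface structure only through the surface tension $\sigma=\int[\,|U'|^2+W(U)]\,dy$, evaluated for $L=\infty$.

\emph{Result 2.} Fix $\gamma>0$ and let $k\to0$, with $kL$ in a compact subset of $(0,\infty)$. Then, with relative errors $O(k)$,
\begin{equation}
\omega^2=\sigma k^3\tanh kL,\qquad
\alpha=\frac{b_c\omega}{2\sigma k^2},\qquad
\kappa=\frac{9+4\coth^2kL}{64}\,\omega k^2 .
\label{R2}
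\end{equation}
The maximal slope at $\delta=0$ is therefore given by
\begin{equation}
(kA_{\max})^2=\frac{64}{9+4\coth^2kL}\,\frac{b_c}{\sigma k^2}\,[1+O(k)] .
\label{slope}
\end{equation}
The formula for $\omega$ is known \cite{Takahashi}, and that for $\alpha$ agrees with the linear theory of Ref.~\cite{Kobyakov2011}. The limiting $\kappa$ is the one for two ideal fluids of equal density. The content of Result 2 is that the GP equations have this limit, with the stated error.

\section{Long-time solution of the Gross-Pitaevskii equations}

\subsection{The flat interface and its spectrum}

We call a pair of functions even if $u_1(y)=u_2(-y)$ and odd if $u_1(y)=-u_2(-y)$. The letters $c$ and $C$ denote positive constants. We use the following theorem for the whole line \cite{Alama,Aftalion}. For every $\gamma>0$ there is an even, positive, strictly monotone stationary solution $U^\infty$, which tends exponentially to $(1,0)$ and $(0,1)$ as $y\to\mp\infty$. Its operator $\hat L_+$ is nonnegative, and zero is a simple isolated eigenvalue with eigenfunction $\partial_yU^\infty$.

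To pass to the box, we split a function by a partition of unity with gradients $O(1/L)$ into parts supported in $|y|<L/2$ and in $|y|>L/4$. The theorem applies to the first part. On the second, the potential in $\hat L_+$ is exponentially close to $\mathrm{diag}(2,\gamma)$ or $\mathrm{diag}(\gamma,2)$. Uniformly in large $L$, the quadratic form of $\hat L_+$ thus obeys
\begin{equation}
\langle u,\hat L_+u\rangle\ge c\|u\|_{H^1}^2\qquad\mbox{if }\langle u,U'\rangle=0,
\label{gap}
\end{equation}
at first with $U^\infty$ in place of $U$. All even $u$ satisfy the condition, and $U^\infty$ violates the boundary condition only by $O(e^{-cL})$. The contraction principle then gives an exact even solution $U=U^\infty+O(e^{-cL})$, for which Eq.~(\ref{gap}) remains true.

Fix $y_0>0$, independent of $L$, so that $V_1\ge\gamma/2$ for $y\ge y_0$. We have $U_1\ge c$ for $y\le y_0$. On $[y_0,L]$, the relations $U_1''=V_1U_1$ and $U_1'(L)=0$ exclude zeros. Hence $U_j>0$, so $\hat L_-\ge0$ with kernel spanned by $(U_1,0)$ and $(0,U_2)$.

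The function $U'$ solves $\hat L_+U'=0$ and vanishes at $y=\pm L$, so the quadratic form is zero on it. It cannot also obey the Neumann condition, since it would then vanish identically. The lowest eigenvalue of $\hat L_+$ is therefore strictly negative, and we denote it by $-k_c^2$; this threshold was found in Ref.~\cite{Takahashi}. Writing $u=aU'+u_\perp$ with $u_\perp$ orthogonal to $U'$ and integrating by parts, we obtain
\[
\langle u,\hat L_+u\rangle\ge c\|u_\perp\|_{H^1}^2-Ce^{-cL}a^2 .
\]
Thus $k_c$ is exponentially small. For $x$-independent perturbations, conservation of atoms requires $\int U_ju_j=0$. This gives $|a|\le C\sqrt L\,\|u_\perp\|$, so the form is positive on such perturbations.

At a wave number $q=k,2k,\dots$, the squared frequencies $\varpi_0^2\le\varpi_1^2\le\dots$ are the min-max values of
\[
\frac{\langle u,(\hat L_++q^2)u\rangle}{\langle u,(\hat L_-+q^2)^{-1}u\rangle}.
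\]
It follows that
\begin{equation}
\varpi_0^2\ge q^2(q^2-k_c^2),\qquad \varpi_1^2\ge cq^2,\qquad \varpi_0\to0\ \mbox{ as }q\to k_c .
\label{freq}
\end{equation}
Reversing the sign of the second component makes the off-diagonal entries of $\hat L_+$ negative. The compact operator $(\hat L_++q^2)^{-1}(\hat L_-+q^2)^{-1}$ then improves positivity. By the Krein-Rutman theorem, $\omega=\varpi_0(k)$ is a simple eigenvalue of Eq.~(\ref{BdG}) and $\hat u_1>0>\hat u_2$. In particular $\hat u$ is odd and can be normalized as in Sec.~II.

Let $\Lambda_a$ be the positive frequencies of all modes other than the two capillary modes with $q=k$. We require
\begin{equation}
n\omega\ne\Lambda_a,\qquad n\omega\ne\Lambda_a+\Lambda_b\qquad\mbox{for all }n\ge1\mbox{ and all }a,b .
\label{nonres}
\end{equation}
The frequencies can be numbered so that each is analytic in $k>k_c$ \cite{Kato}. By Eq.~(\ref{freq}), $\omega\to0$ as $k\to k_c$, while all $\Lambda_a$ stay above a positive constant. None of the functions $n\omega-\Lambda_a$ and $n\omega-\Lambda_a-\Lambda_b$ can therefore vanish identically. Condition (\ref{nonres}) excludes only countably many $k$.

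\subsection{Separation of the capillary wave from the other modes}

We first eliminate the global phases. With $\mathcal N_j=\int U_j^2$, we write
\begin{equation}
\psi_j=e^{i\theta_j}\left[\left(1-\|w_j\|^2/\mathcal N_j\right)^{1/2}U_j+w_j\right],\qquad\int U_jw_j=0 .
\label{chart}
\end{equation}
Since $\re\!\int i\bar\psi_j\partial_t\psi_j=-\mathcal N_j\dot\theta_j+\re\!\int i\bar w_j\partial_tw_j$, the field $w$ obeys a closed Hamiltonian system with $H=E$. Terms that depend only on time are omitted from $H$. By Sec.~III\,A the undriven quadratic part of $H$ is positive. A Bogoliubov transformation brings it to the form
\begin{equation}
H_2=\omega|z|^2+\langle Z,\Lambda Z\rangle ,
\end{equation}
where $z\in\mathbb C^2$ describes the capillary modes, $Z$ describes all others, and $\Lambda=\mathrm{diag}(\Lambda_a)$. The operators $\hat L_\pm$ have the same domain, so by interpolation $\|Z\|_s=\|\Lambda^{s/2}Z\|$ is equivalent to the $H^s$ norm for $s=0,1,2$.

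The remainder $H'=H-H_2$ contains no derivatives of $w$, once the term $\int U'\cdot\partial_yw$ is integrated by parts. It is analytic on $H^1$. At points of $H^2\subset L^\infty$, its first and second differentials are bounded in the $L^2$ norm.

We assign degree one to each of $z,\bar z,Z,\bar Z,\varepsilon$, and degree two to $\delta$. Then $H'$ starts at degree three. Consider a term with $n_+$ factors $z$, $n_-$ factors $\bar z$ and time dependence $e^{il\Omega t}$, and put $n=n_+-n_--2l$. At each degree from 3 to $M+2$ we use a Lie transformation to remove three kinds of terms: those independent of $Z$ with $n\ne0$, all those linear in $Z$ or $\bar Z$, and all those of type $ZZ$ or $\bar Z\bar Z$. Up to constant factors and conjugation, the coefficients of the generator solve
\begin{equation}
n\omega X_0=F_0,\qquad(\Lambda+n\omega)X_1=F_1,\qquad\Lambda X_2+X_2\Lambda+n\omega X_2=F_2 ,
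\label{homol}
\end{equation}
where $F_i$ are the coefficients to be removed. The detuning and the time derivatives of $f(\varepsilon t)$ contribute only at higher degrees.

By Eq.~(\ref{nonres}) these equations are solvable. If $F_1\in L^2$, then $X_1\in H^2$. Suppose $F_2$ is bounded on $L^2$. On the modes with $\Lambda_a>|n|\omega+1$ we have
\[
X_2=\int_0^\infty e^{-\tau(\Lambda+n\omega/2)}F_2\,e^{-\tau(\Lambda+n\omega/2)}\,d\tau .
\]
By the Cauchy-Schwarz inequality in $\tau$, both $X_2$ and $\Lambda^{1/2}X_2\Lambda^{1/2}$ are bounded. The remaining blocks have finite rank and are solved in the same way as $X_1$. The identity $\Lambda X_2=F_2-X_2(\Lambda+n\omega)$ shows that $X_2$ also preserves $H^2$.

Each generator therefore has a polynomial vector field on $L^2$, $H^1$ and $H^2$, and its Poisson bracket with $H_2$ is a polynomial on $L^2$. After any number of steps, the Hamiltonian is the sum of $H_2$, a function analytic on $L^2$, and $H'$ composed with a map analytic in all three spaces. The next $F_1$ is then again in $L^2$ and the next $F_2$ is bounded, so the procedure continues.

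In the new variables, which differ from the old ones by $O(\varepsilon^2)$ when $|z|+\|Z\|_1\le C\varepsilon$,
\begin{equation}
H=H_2+h+\langle Z,Q(z,t)Z\rangle+R_0+R_3 .
\label{NF}
\end{equation}
Here $h$ collects the $Z$-independent terms with $n=0$. The operator $Q$ is Hermitian on $L^2$, with $Q$ and $\partial_tQ$ of order $\varepsilon$ and $\partial_zQ$ bounded. The term $R_0$ is at most quadratic in $Z$, with coefficients $O(\varepsilon^M)$ whose first derivatives are $O(\varepsilon^{M-1})$. Finally $R_3=O(\|Z\|_1^3)$, and so are its derivatives with respect to $z$, $t$ and a common phase of $Z$.

We put $z=\sqrt J\,Ae^{-i\Omega t/2}$ with $J=\frac12\int\hat u\cdot\hat v\,dy>0$. The construction respects translations and reflection of $x$, and each factor $e^{\pm i\Omega t}$ comes with $\varepsilon^2$. Hence $h$ is even in $A$ and has the form
\begin{equation}
h=-J\left[\alpha f\,\re(A_c^2+A_s^2)+\tfrac12\kappa|A|^4+\kappa'P^2\right]+O(\varepsilon^5),\qquad P=\im(\bar A_cA_s).
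\label{h}
\end{equation}
The coefficient $\alpha$ is real by time-reversal symmetry. For $t\ge1/\varepsilon$, the function $h$ has no explicit time dependence and the error in Eq.~(\ref{h}) is $O(\varepsilon^6)$. At $t=0$ the transformation does not depend on the force. We define $\Psi(A_0)$ as the state with $A=(A_0,0)$, $Z=0$ and $\theta_j=0$ at that instant.

\subsection{Dynamics of the capillary wave}

The operator $Q$ may transfer quanta resonantly between modes of ever higher frequency. It conserves their number, however, and this is enough to keep the energy transfer slow.

Let $T=b_c^{-N}$. Let $\rho$ bound the initial values of $\|Z\|_1$ and $|A-(A_0,0)|$, and put $r=T\rho$. The hypothesis of Result 1 allows $\rho=Cb_c^{3N+1}$, so $T^3\rho\le\varepsilon$. We choose $M$ so that $\varepsilon^{M-1}\le\rho^2$. Consider a time interval within $[0,T]$, starting at zero, on which $\|Z\|_1\le r$ and $|A|\le C_1\varepsilon$, with $C_1$ a large constant.

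The quantity $\|Z\|_0^2$ generates a common phase rotation of $Z$, under which only $R_0$ and $R_3$ change. Therefore
\begin{equation}
\left|\frac{d}{dt}\|Z\|_0^2\right|\le Cr^3,\qquad\|Z\|_0^2\le C(\rho^2+Tr^3)\le C\varepsilon T\rho^2 .
\end{equation}
Next consider
\[
E_b=H(z,Z,t)-H(z,0,t)=\|Z\|_1^2+O(\varepsilon\|Z\|_0^2+r^3).
\]
Its rate of change is $\partial_tE_b+\{E_b,H(z,0,t)\}$. This expression involves only derivatives with respect to $t$ and $z$, which annihilate the unbounded term $\langle Z,\Lambda Z\rangle$. Consequently
\begin{equation}
|\dot E_b|\le C\left(\varepsilon\|Z\|_0^2+r^3\right),\qquad
\|Z\|_1^2\le C\left(\rho^2+\varepsilon^2T^2\rho^2+Tr^3\right)\le C\varepsilon^2r^2 .
\end{equation}
Thus $\|Z\|_1$ cannot reach $r$.

The amplitude $A$ follows the flow of $h/J-\delta|A|^2$ up to a force $O(r^2)$. This flow conserves $P$ by translation invariance, and for $t\ge1/\varepsilon$ it conserves its own Hamiltonian. The force changes these two invariants by at most $C\varepsilon Tr^2\le C\varepsilon^2\rho$. In particular $P=O(\varepsilon\rho)$, so the term with $\kappa'$ is negligible and Eq.~(\ref{amp}) holds with the stated error.

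During the switching we have $|\dot A|\le C(\varepsilon^2|A|+r^2)$. Hence $A$ changes by $O(\varepsilon^2)$ and $\mathcal K$ by $O(\varepsilon^5)$. This proves Eq.~(\ref{R1b}). If $\kappa\ne0$, that equation prevents $|A|$ from reaching $C_1\varepsilon$. The interval therefore extends to $T$, and undoing the transformation gives Eq.~(\ref{R1a}). To complete Result 1, it remains to show that $\alpha$ and $\kappa$ are nonzero for generic $k$, which is done in Sec.~IV\,A.

Consequence (i) follows from Eq.~(\ref{R1b}) and the inequality
\[
\mathcal K\,\sgn\kappa\ge\tfrac12|\kappa|\,|A|^2\left(|A|^2-A_{\max}^2\right).
\]
For (iii), the function $\mathcal K\,\sgn\kappa$ has its minimum on the circle formed by the translates of the stationary wave. Its Hessian transverse to this circle is positive and of order $b_c$. Equation (\ref{R1b}) then confines $A$ to a distance $O(b_c^{3/4})$ from the circle.

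For (ii) we take $\rho$ comparable to the actual norm of the noise and increase $M$ accordingly. The switching changes $A$ by $O(\varepsilon\rho)$. Afterwards $A=0$ is a saddle with rates $\pm\lambda[1+O(b_c)]$. Since $r^2\ll b_c\rho$, the extra force is negligible compared with the linear terms acting on the unstable component. That component grows exponentially, and after a time $O(b_c^{-1}\ln b_c^{-1})$ the trajectory leaves a small ball $|A|\le c\varepsilon$ along the unstable manifold. By continuous dependence it follows this manifold for any further time $O(1/b_c)$. On the manifold $P=\mathcal K=0$, and Eq.~(\ref{amp}) gives for $I=|A|^2$
\[
\dot I^2=4I^2\left[\alpha^2-(\delta+\kappa I/2)^2\right].
\]
Its solution is Eq.~(\ref{pulse}).

\section{Nonlinear frequency shift of the capillary wave}

\subsection{Variational description of the coefficients}

We set $f=1$ and $\delta=0$, and consider the action of time-periodic paths with fixed atom numbers,
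\begin{equation}
S[\psi]=\overline{\re\!\int i\bar\psi\cdot\partial_t\psi-E}\;+E_0 .
\end{equation}
The long bar denotes the time average and $E_0$ is the undriven energy of $U$. The action is unchanged by time-periodic canonical transformations. Take the path $Z=0$, $z=\sqrt J(A,0)e^{-i\omega t}$ with a real constant $A=O(\varepsilon)$. By Eq.~(\ref{NF}) it solves the equations of motion through second order, and its action is $-h$ plus a term independent of $A$.

In the variables (\ref{chart}) this path is $w=w_1+w_2+O(\varepsilon^3)$, where
\[
w_1=A(\hat u\cos\omega t-i\hat v\sin\omega t)\cos kx .
\]
For any path with this $w_1$, the fourth-order action $S_4$ depends only on $w_2$, because $U$ and $w_1$ solve the equations of zeroth and first order. It is a quadratic functional of $w_2$, and its stationarity condition is the second-order equation of motion. Expanding $H=H_2+H_3+H_4+\dots+b(t)(D_1+D_2+\dots)$ in powers of $w$, we conclude that
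\begin{eqnarray}
J\left(\alpha A^2+\tfrac12\kappa A^4\right)+\mathrm{const}\cdot b_c^2&=&\mathop{\mathrm{stat}}_{w_2}S_4,
\label{stat}\\
S_4&=&\overline{\re\!\int i\bar w_2\cdot\partial_tw_2-H_2(w_2)-dH_3(w_1)w_2-H_4(w_1)-b\,[D_1(w_2)+D_2(w_1)]}\,.\nonumber
\end{eqnarray}
The stationary value does not depend on how the paths are parametrized.

The sources for $w_2$ have wave numbers $0,2k$ and frequencies $0,2\omega$. They are even in $x$ and invariant under $\psi(t)\to\bar\psi(-t)$ and under the exchange $\psi_1(x,y)\leftrightarrow\psi_2(x+\pi/k,-y)$. We may restrict $w_2$ to this class, in which its $y$ profiles are even. Equation (\ref{stat}) thus reduces the calculation of $\alpha$ and $\kappa$, at any interface width, to linear ordinary differential equations.

The coefficients depend on $k$ through the simple eigenvalue $\omega$, its eigenfunction, and resolvents at the frequencies $0$ and $2\omega$. They are therefore meromorphic for $k>k_c$. For large $L$, Result 2 shows that neither vanishes at $k=1/L$. Their zeros then form a discrete set, which we add to the excluded wave numbers. The proof of Result 2, given next, does not use Result 1.

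\subsection{Long capillary waves}

A direct expansion about the flat interface produces large terms that cancel one another. We avoid them by using coordinates and phases that move with the wave. For a trial frequency $\nu$ of order $k^{3/2}$, let
\begin{equation}
\zeta=a(t)\cos kx,\qquad a=\frac sk\cos\nu t,\qquad \Omega=2\nu,\qquad b_c=\beta k^2s^2,\quad|\beta|\le1 .
\end{equation}
We expand in the slope $s$. All estimates below refer to Taylor coefficients in $s$ and are uniform as $k\to0$.

The velocity of a component is twice its phase gradient. We choose a harmonic function $\varphi_1$ with $\partial_y\varphi_1=0$ at $y=-L$, such that $\zeta_t=2(\partial_y\varphi_1-\zeta_x\partial_x\varphi_1)$ on $y=\zeta$ through order $s^3$:
\begin{equation}
2\varphi_1=\sum_{n=1}^3\Phi_n\cos nkx\,\frac{\cosh nk(y+L)}{\sinh nkL}.
\end{equation}
With $d_n=\coth nkL$, integration of this condition over $x$ gives
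\[
\frac{\dot a}{k}\sin kx=\sum_n\Phi_n\sin nkx\,(\cosh nk\zeta+d_n\sinh nk\zeta).
\]
Solving order by order, we find
\begin{equation}
\Phi_1=\frac{\dot a}{k}\left[1+k^2a^2\left(\frac{d_1d_2}{2}-\frac18\right)\right],\qquad
\Phi_2=-\frac{d_1a\dot a}{2},\qquad\Phi_3=O(s^3).
\label{Phi}
\end{equation}
We set $\varphi_2(x,y)=\varphi_1(x+\pi/k,-y)$. Throughout the box $\varphi_j=O(k^{-1/2})$, each space derivative adds a factor $k$, and each time derivative adds $k^{3/2}$. Hence
\begin{equation}
B_j\equiv\partial_t\varphi_j+|\nabla\varphi_j|^2+(-1)^jb(t)y=O(k).
\end{equation}

Next we introduce a coordinate $\eta$ by
\begin{equation}
y=\eta+\chi(\eta/L)\left[\zeta+(\ell-1)\eta\right],\qquad\ell=\sqrt{1+\zeta_x^2}.
\end{equation}
The smooth even cutoff $\chi$ equals 1 on $[-\frac12,\frac12]$ and vanishes near $\pm1$. The Jacobian $Y=\partial y/\partial\eta$ and $\nabla\eta$ are $O(1)$. Let $\mathcal D_j=\partial_t+2\nabla\varphi_j\cdot\nabla$. The kinematic condition makes $\mathcal D_j\eta$ vanish at $\eta=0$ through order $s^3$. We thus have
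\begin{equation}
\mathcal D_j\eta=O(k^{3/2}|\eta|);\qquad Y=\ell,\quad|\nabla\eta|^2=1+O(k|\eta|)\quad\mbox{for }|\eta|<L/2 .
\label{geom}
\end{equation}

We write a general path as
\begin{equation}
\psi_j=e^{i(\varphi_j+\vartheta_j)}G_j,\qquad G_j=U_j(\eta)+u_j+ip_j ,
\label{ansatz}
\end{equation}
with real fields $\mathbf w=(u,\vartheta,p)$ depending on $(x,\eta,t)$. We take $p_1=0$ for $\eta\le y_0$ and $\vartheta_1$ independent of $\eta$ for $\eta\ge y_0$, with the mirror conventions for $j=2$. Every imaginary perturbation is then uniquely of the form $v=U\vartheta+p$. The global phases are fixed by requiring the $x$ average of $\vartheta_1$ to vanish at $y_0$, and that of $\vartheta_2$ at $-y_0$.

Only harmonics up to the second in $x$ and $t$ will occur in $\mathbf w$. For the norm
\[
\|\mathbf w\|^2=\overline{\|u\|_{H^1}^2+\|p\|_{H^1}^2+\|\nabla\vartheta\|^2},
\]
the one-dimensional Sobolev and Poincar\'e inequalities therefore give
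\begin{equation}
|u|+|p|\le C\|\mathbf w\|,\qquad|\vartheta|\le Ck^{-1/2}\|\mathbf w\|,\qquad\|\mathcal D_j\vartheta_j\|\le Ck^{1/2}\|\mathbf w\| .
\label{sob}
\end{equation}
Substitution of Eq.~(\ref{ansatz}) gives the exact Lagrangian density per unit $x$ and $\eta$,
\begin{equation}
-Y\Big\{W(G)+\sum_j\Big[(B_j+\mathcal D_j\vartheta_j+|\nabla\vartheta_j|^2)|G_j|^2+\im(\bar G_j\mathcal D_jG_j)
+2\nabla\vartheta_j\cdot\im(\bar G_j\nabla G_j)+|\nabla G_j|^2\Big]\Big\}.
\label{Lag}
\end{equation}
The resulting action has three properties.

(a) The terms linear in $\mathbf w$ are $O(k^{1/2})\|\mathbf w\|$. The term $2YB_jU_ju_j$ is bounded by $Ck\sqrt L\,\|u\|$. The other terms linear in $u$ cancel by the stationary GP equation up to $O(k)\|\mathbf w\|$. Here we use Eq.~(\ref{geom}), the exponential decay of $U'$ and $W'(U)$, and $\|\partial_xu\|\le Ck\|u\|$. Since $\varphi_j$ is harmonic, integration by parts reduces the terms linear in $\vartheta$ and $p$ to
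\[
2Y\,U_j'\,(\mathcal D_j\eta)\,(U_j\vartheta_j+p_j)
\]
and an exponentially small boundary term. By Eqs.~(\ref{geom}) and (\ref{sob}) they are $O(k)\|\mathbf w\|$.

(b) The terms of degree $n\ge2$ in $\mathbf w$ are bounded by $C\|\mathbf w\|^n$. This follows term by term from Eqs.~(\ref{sob}) and (\ref{Lag}), since $\vartheta$ occurs only through its derivatives.

(c) At $s=0$, the quadratic part is at most $-c\|\mathbf w\|^2$ when $u$ is orthogonal to $U'$. The terms with time derivatives are $O(k^{1/2})\|\mathbf w\|^2$. The static term in $u$ is controlled by Eq.~(\ref{gap}), and that in $v$ is $-\sum_j\int U_j^2|\nabla(v_j/U_j)|^2$. For $j=1$ the region $\eta<y_0$ controls $\nabla\vartheta_1$, because $U_1\ge c$ there. As $kL$ is bounded above and below, this also controls $\partial_x\vartheta_1$ for $\eta>y_0$. In the latter region,
\[
\int U_1^2\left[\partial_\eta(p_1/U_1)\right]^2=\int\left[(\partial_\eta p_1)^2+V_1p_1^2\right]\ge c\|p_1\|_{H^1}^2 .
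\]
The second component is treated in the same way.

Now put $\mathbf w=s\mathbf w_1+s^2\mathbf w_2$, in the symmetry class described in Sec.~IV\,A. The field $\mathbf w_1$ contains the first harmonics in $x$ and $t$, has odd profiles, and is required to have $u$ orthogonal to $U'$. The omitted direction is supplied by $\zeta$. By (a) and (c), the order-$s^2$ action has a unique stationary point, with $\|\mathbf w_1\|=O(k^{1/2})$.

The field $\mathbf w_2$ has even profiles, so (c) applies to it as well. Conservation of $\int Y|G_j|^2$ prescribes the integral of $U_j$ against the $u_j$ part of $\mathbf w_2$. The prescribed value is $O(1)$. Indeed, the $\mathbf w$-independent term is $O(1)$ after integration by parts in $\eta$, and the terms with $\mathbf w_1$ are $O(\sqrt L\,\|\mathbf w_1\|)$. The constraint can be met by a multiple $O(k)$ of $U$, whose norm is $O(k^{1/2})$. By (a)--(c), the constrained stationary point of the order-$s^4$ action also has $\|\mathbf w_2\|=O(k^{1/2})$.

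Every term containing $\mathbf w$ is now $O(k)$. To this accuracy, the stationary values at orders $s^2$ and $s^4$ equal those of the action at $\mathbf w=0$.

In that action we may replace $U_j^2$ by a step function in the term $B_jU_j^2$, with error $O(k)$. By Eq.~(\ref{geom}), the gradient and potential energies add up to $\sigma\ell+O(k)$. Integration by parts in time and the kinematic condition show that each layer contributes one half of the mean of $\zeta_t\varphi_1(x,\zeta)$, and the force contributes the mean of $b\zeta^2$. Inserting Eq.~(\ref{Phi}) and using $2d_1d_2=1+d_1^2$, we obtain
\begin{equation}
S=\overline{\frac{d_1\dot a^2}{4k}\left(1+\frac{d_1^2k^2a^2}{4}\right)-\sigma\left(\frac{k^2a^2}{4}-\frac{3k^4a^4}{64}\right)+\frac{b\,a^2}{2}}\,,
\end{equation}
with errors $O(k)$ in the coefficients of $s^2$ and $s^4$. With $\omega_0^2=\sigma k^3/d_1$, these coefficients are
\begin{equation}
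S^{(2)}=\frac\sigma8\left(\frac{\nu^2}{\omega_0^2}-1\right)+O(k),\qquad
S^{(4)}=\frac{\sigma}{512}\left(9+4d_1^2\frac{\nu^2}{\omega_0^2}\right)+\frac\beta8+O(k).
\label{coef}
\end{equation}

The estimates also hold for complex $\nu/k^{3/2}$ in a bounded set, so by Cauchy's formula $S^{(2)}$ may be differentiated in $\nu$. It has a simple zero at $\nu=\omega_0[1+O(k)]$. There the first-order field is stationary on a hyperplane that misses the origin, and its quadratic action vanishes. It is therefore stationary in all directions and solves Eq.~(\ref{BdG}). Since $\varpi_1\ge ck$, it is the capillary mode, and $\nu=\omega$.

By Eq.~(\ref{sob}) the amplitude of this mode is $A=(s/k)[1+O(k^{3/2})]$. Stationarity gives $s^2\partial_\nu S^{(2)}=JA^2$, whence
\[
J=\frac{\sigma k^2}{4\omega}[1+O(k)] .
\]
Finally, $S^{(4)}$ is a quadratic polynomial in $\beta$ and the error bound is uniform for $|\beta|\le1$, so each of its coefficients is determined up to $O(k)$. Comparison with Eq.~(\ref{stat}) yields, with relative errors $O(k)$,
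\begin{equation}
\alpha=\frac{b_c}{8J},\qquad\kappa=\frac{\sigma k^4(9+4d_1^2)}{256J}.
\end{equation}
This is Eq.~(\ref{R2}), and Result 2 is proved.

Let us compare with Ref.~\cite{Kobyakov2012}. For $kL\gg1$ the long-wave coefficients give $\kappa=\frac{13}{64}\omega k^2$ and, at exact resonance,
\begin{equation}
A_{\max}=\sqrt{\frac{2b_ck}{\Omega\kappa}},\qquad(kA_{\max})^2=\frac{64}{13}\,\frac{n_0F}{\sigma k^2}.
\end{equation}
The second formula is in dimensional units, with $F$ the amplitude of the force on one atom. For a given $\kappa$, the first is twice the estimate $\sqrt{b_ck/2\Omega\kappa}$ of that work.

In the units of Ref.~\cite{Kobyakov2012}, the simulations have $k=2\pi/3.44$, $\Omega=8.55$ and $\omega^2=3k^3$. We then obtain $\kappa\approx2.9$ and $A_{\max}\approx0.38\sqrt{b_c}$ with no adjustable parameter. The curve fitted there with $\kappa=0.96$ is $0.33\sqrt{b_c}$. The comparison is only indicative: those simulations used a harmonic trap, a finite initial ripple and an averaged amplitude, and the product of $k$ and the interface width was about $0.6$.

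\section{SUMMARY}

We have proved from the coupled GP equations that a weak parametric resonance at the interface between two immiscible BECs is stabilized by the nonlinear frequency shift. For generic wavelengths and any interface width, the amplitude grown from noise is bounded by Eq.~(\ref{Amax}) during a time $b_c^{-N}$, with $N$ arbitrary. The bound is reached in the pulse (\ref{pulse}), and the period-doubled standing wave survives equally long. The coefficients are given in general by Eq.~(\ref{stat}) and for long waves by Eq.~(\ref{R2}), which replaces the fitted frequency shift of the earlier theory.

The results are asymptotic in the force, and the admissible $b_c$ depends on $k$, $L$, $\gamma$ and $N$ in a way that we have not estimated. They concern a system one wavelength long, with reflecting ends in $y$, a smoothly switched force and small initial noise. They do not cover a harmonic trap, the side-band instabilities possible in longer systems, or the strong forcing at which droplets and vortices are produced.

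\end{document}
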